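\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=25mm,bottom=20mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claim}[1]
{\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
{\normalfont\par\addvspace{\medskipamount}}

\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Companions of horseshoe knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is called a horseshoe knot if it is a closed orbit of the standard
suspension of Smale's horseshoe.
Birman and Kofman asked whether a Lorenz knot can be a satellite of a
non-Lorenz knot, and the same question arises for horseshoe knots.

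We prove that every companion of a horseshoe knot is a horseshoe knot,
with no assumption on the pattern or on the position of the companion torus.
This follows from a theorem on the knots of convergent cycles of interval maps.
The theorem also shows that every companion of a Lorenz knot lies on the
template obtained by adding one half-twisted strip to the Lorenz template.
The original question for Lorenz knots is not settled.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi$ of $\{1,\ldots,n\}$ determines a positive $n$-braid
in which any two strands cross at most once.
If $\pi$ is a cycle of length $n$, the closure of this braid is a knot $K_\pi$.
Two well-known families of closed orbits have this form.
The \emph{Lorenz knots}~\cite{BW83} arise from the cycles that consist of two
increasing blocks.
The \emph{horseshoe knots}~\cite{HW85} arise from the cycles that consist of an
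increasing block followed by a decreasing block.

By Thurston's theorem, a nontrivial knot is a torus knot, a hyperbolic knot or
a satellite.
Both families contain many satellites, and one would like to know which knots
occur as their companions.

\medskip

For Lorenz knots this problem has been studied for a long time.
Birman and Williams~\cite{BW83} showed that certain cables of a Lorenz knot are
Lorenz knots.
Morton conjectured that these are the only satellite Lorenz
knots~\cite[Conjecture 5.2]{Deh11}.
Birman and Kofman~\cite[Question 5]{BK09} asked whether a Lorenz knot can have
a companion that is not a Lorenz knot.
De Paiva and Purcell~\cite{dPP21} disproved Morton's conjecture.
They conjectured instead that the companion and the pattern are both Lorenz
knots, and verified this for large families.
Ito~\cite[Corollary 1.5]{Ito24} proved that the companion is the closure of a
positive braid containing a full twist.

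For horseshoe knots, Holmes~\cite{Hol86} described the cables that arise from
period multiplying.
Recently de Paiva and Liu~\cite{dPL26} constructed infinite families of
hyperbolic Lorenz knots and of satellite Lorenz knots that are not horseshoe
knots.

In the constructions by cabling and period multiplying, the companion torus is
visible: it surrounds a bundle of adjacent strands.
An arbitrary companion torus need not do so, and it may even meet the braid
axis. This leads to the following.

\medskip\noindent\textbf{Question.}\ \
Is every companion of a horseshoe knot a horseshoe knot?
Is every companion of a Lorenz knot a Lorenz knot?
\medskip

We answer the first question affirmatively, and obtain a partial result on the
second.
A cycle is called convergent if every point that moves to the right lies on the
left of every point that moves to the left.
A shape is a sequence of signs that records the increasing and decreasing
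blocks. (See \S\ref{sec:cycles}.)

\medskip\noindent\textbf{Theorem \ref{thm:main}.}\ \ {\itshape
Let $s$ be an alternating sequence of signs, and let $\pi$ be a convergent
cycle of shape $s$.
Then every companion of $K_\pi$ is isotopic to $K_\rho$ for a convergent cycle
$\rho$ of shape $s$.}

\medskip\noindent\textbf{Corollary \ref{cor:horse}.}\ \ {\itshape
Every companion of a horseshoe knot is a horseshoe knot.}
\medskip

In particular, if a knot does not occur in the horseshoe, then none of its
satellites does. This applies to all the knots of~\cite{dPL26} mentioned above.

The proof has two steps.
We first put the companion torus in minimal position with respect to the arcs
that join adjacent strands.
Its intersection with the template of $\pi$ then contains a closed curve that
follows the template, and this curve is the companion or a cable of it.
In the latter case we recover the companion as the singular fiber of the cable
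space, by the continuation method of Asimov and Franks~\cite{AF83}.

The shape $(+,+)$ of a Lorenz cycle is not alternating, so the theorem must be
applied with $s=(+,-,+)$.
It places all companions of all Lorenz knots on a single template with three
strips. (See Corollary~\ref{cor:lorenz}.)
We have not been able to remove the middle strip, and we make no claim about
patterns.

\section{Preliminaries}

This section fixes our conventions and collects the results on satellites and
flows that we need.
Knots are unoriented, except when linking numbers are computed.

\subsection{Cycles and their knots}\label{sec:cycles}

By a \emph{cycle} we mean a permutation of $\{1,\ldots,n\}$ with a single orbit.

\begin{definition}
Let $s=(s_1,\ldots,s_k)$ be a sequence of signs.
A cycle $\pi$ has \emph{shape} $s$ if $\{1,\ldots,n\}$ can be divided into $k$
consecutive, possibly empty, blocks such that $\pi$ is increasing on the $j$-th
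block when $s_j=+$ and decreasing on it when $s_j=-$.
The sequence $s$ is \emph{alternating} if $s_{j+1}=-s_j$ for all $j$.
\end{definition}

The Lorenz knots are the knots $K_\pi$ with $\pi$ of shape $(+,+)$, and the
horseshoe knots are those with $\pi$ of shape $(+,-)$.
See~\cite{BW83,HW85,GHS97}, and~\cite{Hal94} for the correspondence between
unimodal cycles and horseshoe orbits.
The next term is taken from one-dimensional dynamics~\cite{BM97}.

\begin{definition}
A cycle $\pi$ of length $n\geqslant 2$ is \emph{convergent} if there is an
integer $d$ such that $\pi(i)>i$ for $i\leqslant d$ and $\pi(i)<i$ for $i>d$.
In this case we put
$$t(\pi)=\#\{\,i\leqslant d : \pi(i)>d\,\}\geqslant 1.$$
The cycle of length one is also regarded as convergent.
\end{definition}

\begin{lemma}\label{lem:conv}
Every cycle of shape $(+,-)$ or $(+,+)$ is convergent.
\end{lemma}

\begin{proof}
Let $n\geqslant2$, so that $\pi$ has no fixed point.
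On the first block we have $\pi(i)\geqslant i$, hence $\pi(i)>i$.
If $\pi$ is increasing on the second block, then likewise $\pi(i)<i$ there.
If it is decreasing on the second block, then so is $\pi(i)-i$.
\end{proof}

\subsection{Satellites}

Let $V\subset S^3$ be a solid torus whose core $C$ is a nontrivial knot.
Let $K$ be a knot in the interior of $V$ that meets every meridian disk and is
not a core of $V$.
Then $K$ is a \emph{satellite} with \emph{companion} $C$.
The \emph{companion torus} $\partial V$ is incompressible in $S^3\setminus K$.
The least number of points in which $K$ meets a meridian disk is the
\emph{wrapping number}.
We write $b(K)$ for the bridge number of $K$ and $E(K)$ for its exterior.

\begin{theorem}[Schubert~\cite{Sch54}]\label{thm:schubert}
If $K$ is a satellite with companion $C$ and wrapping number $w$, then
$b(K)\geqslant w\,b(C)\geqslant 2w$.
\end{theorem}

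Let $p\geqslant2$ and $q$ be coprime.
The \emph{$(p,q)$-cable} of $C$ is the curve that runs $p$ times longitudinally
and $q$ times meridionally on a torus in $V$ concentric with $\partial V$.
Its exterior is $N\cup_{\partial V}E(C)$, where $N$ is the \emph{cable space}.
The space $N$ is Seifert fibered over an annulus, and its only singular fiber
is $C$, of multiplicity $p$.

\begin{lemma}\label{lem:class}
Let $K$ be the $(p,q)$-cable of a nontrivial knot $C$.
The class of the singular fiber in $\pi_1E(K)$ is not a proper power.
The singular fiber is not freely homotopic in $E(K)$ to a loop in $E(C)$,
to a loop in $\partial E(K)$, or to a multiple of a regular fiber.
\end{lemma}

\begin{proof}
Let $c\in\pi_1N$ be the class of the singular fiber.
The quotient of $\pi_1N$ by the regular fiber is $\mathbb Z/p*\mathbb Z$.
The element $c$ maps to a generator of $\mathbb Z/p$, and the preimage of
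$\mathbb Z/p$ is the infinite cyclic group $\langle c\rangle$.
The two boundary subgroups of $\pi_1N$ have infinite cyclic images.
Hence $c$ is not conjugate in $\pi_1N$ into either of them.
Both of them contain the regular fiber.

It follows that $c$ fixes exactly one vertex of the Bass--Serre tree of
$$\pi_1E(K)=\pi_1N*_{\pi_1\partial V}\pi_1E(C),$$
namely the vertex with stabilizer $\pi_1N$.
So no conjugate of $c$ lies in $\pi_1E(C)$, and a conjugate $gcg^{-1}$ lies in
$\pi_1N$ only if $g\in\pi_1N$. This proves the second assertion.

If $c=g^k$, then $g$ commutes with $c$, so $g\in\pi_1N$.
The image of $g$ centralizes the free factor $\mathbb Z/p$, hence belongs to it.
Thus $g\in\langle c\rangle$ and $k=\pm1$.
\end{proof}

We also use the standard description of a fibration of a cable exterior.

\begin{lemma}[See \S4 of~\cite{EN85}]\label{lem:horizontal}
If a cable $K$ is fibered, then any fibration $E(K)\to S^1$ can be isotoped so
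that its fibers are transverse to the Seifert fibers of $N$.
\end{lemma}

\subsection{Flows transverse to a fibration}

Vector fields in this subsection are smooth, nonsingular and tangent to the
boundary.

\begin{theorem}[Schwartzman~\cite{Sch57}, Fried~\cite{Fri82}]\label{thm:section}
Let $X$ be a vector field on a compact manifold $M$, and let $\omega$ be a
closed $1$-form with integral periods.
If $\int\omega(X)\,d\mu>0$ for every ergodic invariant probability measure
$\mu$, then there is a fibration $M\to S^1$ in the class $[\omega]$ whose
fibers are positively transverse to $X$.
\end{theorem}

A closed orbit is \emph{nondegenerate} if $1$ is not an eigenvalue of its
linearized return map.
The next lemma is a simple case of the theory of unremovable
orbits~\cite{AF83,Hal91,Boy99}. We include the argument.

\begin{lemma}\label{lem:stable}
Let $M\to S^1$ be a fibration of a compact $3$-manifold, and let $X_0$ and
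$X_1$ be vector fields positively transverse to the fibers.
Let $c$ be a free homotopy class of loops that is not a proper power and is not
represented in $\partial M$.
Suppose that the closed orbits of $X_0$ and $X_1$ in the class $c$ are
nondegenerate, and that $X_0$ has exactly one such orbit $\gamma$.
Then $X_1$ has a closed orbit in the interior of $M$ that is isotopic to
$\gamma$.
\end{lemma}

\begin{proof}
Rescale the two fields so that they project to the unit field on
$S^1=\mathbb R/\mathbb Z$, and join them by a path $X_u$,
$0\leqslant u\leqslant1$, of fields with the same property.
Let $h_u$ be the return map of $X_u$ to a fiber $\Sigma$, and let $m$ be the
degree of $c$ over $S^1$.
Consider the set $Z$ of pairs $(u,x)$ such that $h_u^m(x)=x$ and the orbit
segment of length $m$ from $x$ represents $c$.

The set $Z$ is compact.
By the assumptions on $c$, if $(u,x)\in Z$, then $x\notin\partial\Sigma$ and
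$x$ has least period $m$.
Hence a perturbation supported near one point of the orbit can move $h_u^m(x)$
in any direction.
After a generic perturbation of the path with its ends fixed, $Z$ is therefore
a compact $1$-manifold whose boundary is its part over $u=0,1$.

The group $\mathbb Z/m$ acts freely on $Z$ by $(u,x)\mapsto(u,h_u(x))$.
The quotient is a compact $1$-manifold with exactly one boundary point over
$u=0$. The arc that starts at this point must end over $u=1$.
It parametrizes an isotopy of embedded closed orbits.
\end{proof}

\section{Companions of the knots of convergent cycles}

In this section $\pi$ denotes a convergent cycle of length $n\geqslant2$, and
$d$ is the largest integer with $\pi(d)>d$.
We write $K=K_\pi$ and $t=t(\pi)$.

\subsection{A typical satellite}

We write a permutation as the list of its values.
The cycle $(2,4,5,3,1)$ has shape $(+,-)$, and its knot is the trefoil.
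Replace each point by two adjacent points, and reverse the order in the last
three pairs. This gives the cycle
$$(3,4,7,8,10,9,6,5,2,1),$$
which again has shape $(+,-)$. Its knot is the $(2,15)$-cable of the trefoil.

Here the companion is recovered by following the midpoints of the intervals
$(1,2)$, $(3,4),\ldots,(9,10)$.
In general we will also find the companion among the curves that pass through
the intervals between adjacent strands.

\subsection{The template of a cycle}

Let $f:[1,n]\to[1,n]$ be the extension of $\pi$ that is affine on each
$[a,a+1]$, and put $I_a=(a,a+1)$ for $1\leqslant a<n$.
Use the coordinates
$$(\tau,x,y)\longmapsto
\bigl((1+y)\cos2\pi\tau,\ (1+y)\sin2\pi\tau,\ x\bigr),
\qquad \tau\in\mathbb R/\mathbb Z,\quad y>-1,$$
on the complement of the vertical axis in $\mathbb R^3$.
Define $\Phi:[1,n]\times[0,1]\to\mathbb R^3$ in these coordinates by
$$\Phi(x,\tau)=\bigl(\tau,\ (1-\tau)x+\tau f(x),\ \tau(1-\tau)x\bigr).$$
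The map $\Phi$ is injective on $[1,n]\times[0,1)$, and
$\Phi(x,1)=\Phi(f(x),0)$.
The image of $\{1,\ldots,n\}\times[0,1]$ is a closed permutation braid whose
crossings all have the same sign.
We orient $\mathbb R^3$ so that this sign is positive, and identify the image
with $K$.

\begin{definition}
A \emph{cycle carried by $\pi$} consists of a finite nonempty set
$Y\subset\bigcup_aI_a$, a cyclic permutation $g$ of $Y$, and a strictly
increasing map $y\mapsto y'$ such that $y$ and $y'$ lie in the same interval
$I_a$ and $f(y')=g(y)$.
Its \emph{curve} is the image under $\Phi$ of the straight segments from
$(y,0)$ to $(y',1)$, for $y\in Y$.
\end{definition}

\begin{lemma}\label{lem:carried}
Let $(Y,g)$ be a cycle carried by $\pi$, with curve $\gamma$.
Let $\rho$ be the cycle obtained from $g$ by numbering $Y$ from left to right.
\begin{enumerate}
\item The curve $\gamma$ is disjoint from $K$ and is isotopic to $K_\rho$.
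\item The cycle $\rho$ is convergent. If $\pi$ has an alternating shape $s$,
then so does $\rho$.
\item $\lk(\gamma,K)\geqslant t$ and $\lk(\gamma,K)\geqslant \#Y/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $0<\tau<1$, the third coordinates of the strands of $K\cup\gamma$ are
distinct and are ordered in the same way as their starting points.
So we can make the second coordinates affine in $\tau$ by an isotopy.
Thus $K\cup\gamma$ is the closure of the positive permutation braid of
$\pi\cup g$.

(2) Since $\pi$ is convergent, $f(I_a)$ lies to the right of $I_a$ for $a<d$
and to the left of $I_a$ for $a>d$, while $f$ is decreasing on $I_d$.
Hence $g(y)-y$ is positive on the left of $I_d$, decreasing on $Y\cap I_d$, and
negative on the right of $I_d$. So $\rho$ is convergent.

Suppose that $\pi$ has an alternating shape $s$.
If $a$ and $a+1$ lie in different blocks, with $a$ in the $j$-th block, then
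the slope of $f$ on $I_a$ has sign $s_j$ or $s_{j+1}$.
Therefore $[1,n]$ can be divided at integer points into consecutive, possibly
degenerate, intervals on which $f$ is monotone as prescribed by $s$.
Since $g(y)=f(y')$, these intervals divide $Y$ into blocks as required.

(3) Consider a strand of $\gamma$ that goes from $I_a$ to $I_b$.
The numbers of strands of $K$ that cross it in the two directions are
$$
u(a,b)=\#\{i\leqslant a:\pi(i)>b\},\qquad
v(a,b)=\#\{i>a:\pi(i)\leqslant b\},
$$
and $u(a,b)-v(a,b)=a-b$.
Summing over the strands of $\gamma$, we get
$$\lk(\gamma,K)=\tfrac12\sum(u+v)=\sum u.$$
Along $\gamma$, the index of the interval increases when it is less than $d$
and decreases when it is greater than $d$.
Hence some strand has $a\geqslant d\geqslant b$.
For this strand $u(a,b)\geqslant u(d,d)=t$.

Every strand has $u+v\geqslant1$.
This is clear if $a\ne b$. If $a=b$, then $a=d$ and $u=t$.
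\end{proof}

\begin{lemma}\label{lem:bridge}
$b(K)\leqslant t$.
\end{lemma}

\begin{proof}
The height $x$ is strictly monotone along each strand of $K$.
It has a local maximum at $\Phi(j,0)$ exactly when $\pi^{-1}(j)<j$ and
$\pi(j)<j$, that is, when $\pi^{-1}(j)\leqslant d<j$.
There are $t$ such points.
\end{proof}

\subsection{Curves on a companion torus}

In this subsection we show that every companion torus contains the curve of a
carried cycle.

\begin{proposition}\label{prop:torus}
Let $C$ be a companion of $K$.
Then $\pi$ carries a cycle whose curve is isotopic to $C$ or to a cable of $C$.
\end{proposition}

\begin{proof}
Put $e_a=\Phi(I_a\times\{0\})$ and $R_a=[a,a+1]\times[0,1]$.
Isotope the companion torus $T$ in $S^3\setminus K$ so that it is transverse to
the arcs $e_a$ and meets their union in as few points as possible.
After a small perturbation, $T$ is also transverse to each of the maps
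$\Phi|_{R_a}$.
Then $\Phi^{-1}(T)\cap R_a$ is a compact $1$-manifold whose endpoints lie on
the bottom and top sides of $R_a$. Let
$$Y_0=\{y\in[1,n]:\Phi(y,0)\in T\}.$$

\begin{claim}{Claim 1}
The set $Y_0$ is nonempty.
\end{claim}

\begin{proof}[Proof of Claim 1]
Let $\Gamma=K\cup e_1\cup\cdots\cup e_{n-1}$.
A neighborhood of the segment $\Phi([1,n]\times\{0\})$ is a ball to which the
$n$ strands of $K$ are attached.
Sliding their ends on this ball undoes the braid.
Hence the exterior of $\Gamma$ is a handlebody.
If $Y_0$ were empty, then $T$ would lie in $S^3\setminus\Gamma$, and the
injection $\pi_1T\to\pi_1(S^3\setminus K)$ would factor through a free group.
This is impossible.
\end{proof}

\begin{claim}{Claim 2}
No arc of $\Phi^{-1}(T)\cap R_a$ has both endpoints on the bottom side of
$R_a$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Such an arc $\alpha$ cuts off a disk of $R_a$ that misses the other three
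sides.
The map $\Phi$ embeds a neighborhood of this disk, and the image meets $\Gamma$
only in a subarc of $e_a$.
Push this subarc across the disk to an arc just beyond $\Phi(\alpha)$.
This removes at least two points of $T\cap e_a$ and creates none.
The push extends to an ambient isotopy that fixes $K$ and the other arcs $e_b$.
Applying the inverse isotopy to $T$ contradicts minimality.
\end{proof}

Let $y\in Y_0\cap I_a$.
By Claim 2, the arc $\alpha_y$ of $\Phi^{-1}(T)\cap R_a$ that starts at $(y,0)$
ends at a point $(y',1)$ with $y'\in I_a$.
These arcs are pairwise disjoint, so $y\mapsto y'$ is strictly increasing.
Since $\Phi(f(y'),0)=\Phi(y',1)\in T$, the formula $g(y)=f(y')$ defines a map
from $Y_0$ to itself.

By Claim 1, the map $g$ has a periodic orbit $Y$.
Then $(Y,g)$ is a cycle carried by $\pi$, and
$$\gamma=\bigcup_{y\in Y}\Phi(\alpha_y)$$
is a simple closed curve on $T$.
The arcs $\alpha_y$ can be straightened by isotopies of the rectangles $R_a$
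that fix their boundaries.
Hence $\gamma$ is isotopic in $S^3\setminus K$ to the curve of $(Y,g)$.

\begin{claim}{Claim 3}
The curve $\gamma$ is essential on $T$ and is not a meridian.
\end{claim}

\begin{proof}[Proof of Claim 3]
By Lemma~\ref{lem:carried}, $\lk(\gamma,K)\geqslant t\geqslant1$.
A curve that bounds a disk on $T$ has linking number zero with $K$.
The linking number of a meridian with $K$ is at most the wrapping number $w$ in
absolute value.
By Theorem~\ref{thm:schubert} and Lemma~\ref{lem:bridge}, $w\leqslant t/2<t$.
\end{proof}

So $\gamma$ runs $p\geqslant1$ times longitudinally on $T$.
It is isotopic to $C$ if $p=1$, and it is a cable of $C$ if $p\geqslant2$.
\end{proof}

\subsection{The core of a cable}

It remains to pass from a cable to its companion.

\begin{proposition}\label{prop:cable}
Suppose that $K$ is a cable of a nontrivial knot $C$.
Then $\pi$ carries a cycle whose curve is isotopic to $C$.
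\end{proposition}

\begin{proof}
We first thicken the template to a flow on $S^3$, using the usual thick
interval map of $\pi$~\cite{Hal94}.
Let $D$ be a thin rectangular neighborhood of $[1,n]\times\{0\}$ in the plane,
with rounded corners.
Cut it by vertical segments into small \emph{junctions} $J_1,\ldots,J_n$ around
the integer points and $n-1$ \emph{strips} between them.
Choose a smooth embedding $F:D\to\operatorname{int}D$ with the following
properties.
\begin{enumerate}
\item[(i)] $F$ contracts $J_i$ into the interior of $J_{\pi(i)}$, and sends
$(i,0)$ to $(\pi(i),0)$.
\item[(ii)] On the $a$-th strip, $F$ is affine with diagonal linear part.
It expands horizontally and contracts vertically, and the image runs from
$J_{\pi(a)}$ to $J_{\pi(a+1)}$.
\item[(iii)] The images of the strips and junctions are stacked in the same
order as the sheets of $\Phi([1,n]\times\{\tau\})$ for $\tau$ close to $1$.
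\end{enumerate}

Suspend $F$ along the isotopy obtained by thickening $\Phi$.
This gives a vector field on an unknotted solid torus $S^1\times D$ that points
inward along the boundary and has return map $F$, with return time one.
Extend it over the complementary solid torus so that the core $A$ is a
hyperbolic repelling orbit and every other orbit leaves that solid torus.
Orient $A$ so that $\lk(A,K)=n$.
The knot $K$ is an attracting orbit of the resulting field $X$ on $S^3$.

Let $\Omega$ be the suspension of the set of points whose full orbits under $F$
stay in the strips.
By (ii), $\Omega$ is a hyperbolic set, and it is the suspension of a subshift
of finite type.
By (i), every recurrent point of $X$ lies in $A\cup K\cup\Omega$.

\begin{claim}{Claim 1}
Every closed orbit in $\Omega$ is isotopic in $S^3\setminus K$ to the curve of
a cycle carried by $\pi$.
\end{claim}

\begin{proof}[Proof of Claim 1]
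On the strips, the first coordinate of $F(z)$ depends only on the first
coordinate of $z$, and vertical segments are contracted.
So the points of a periodic orbit of $F$ have distinct first coordinates.
These form a set $Y\subset\bigcup_aI_a$, on which $F$ induces a cyclic
permutation $g$.

For $y\in Y\cap I_a$, let $y'$ be the unique point of $I_a$ with $f(y')=g(y)$.
By (ii), $g$ and $f$ are monotone in the same direction on $I_a$.
Hence $y\mapsto y'$ is strictly increasing, and $(Y,g)$ is carried by $\pi$.
Collapsing the vertical segments moves the closed orbit isotopically onto the
template, where it can be straightened to the curve of $(Y,g)$.
\end{proof}

A small neighborhood of $K$, with $K$ removed, is filled by concentric tori
that $X$ crosses inward.
We may add to $X$ a meridional rotation tangent to these tori and supported in
this neighborhood. This does not change the set of recurrent points.
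Now blow up $K$, that is, replace it by its torus of normal directions.
We obtain a smooth vector field $X_1$ on $E(K)$ that is tangent to the
boundary.

\begin{claim}{Claim 2}
If the added rotation is positive and fast enough, then $X_1$ is transverse to
a fibration $E(K)\to S^1$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Let $\omega$ be a closed $1$-form on $E(K)$ that measures the linking number
with $K$, chosen to be positive on the meridional direction of $\partial E(K)$.
An ergodic probability measure $\mu$ of $X_1$ is supported on $A$, on
$\partial E(K)$ or on $\Omega$.

In the first case $\int\omega(X_1)\,d\mu>0$ because $\lk(A,K)>0$.
In the second case the integral is positive because $\omega(X_1)>0$ on
$\partial E(K)$ when the rotation is fast enough.
In the third case $\mu$ is a weak limit of measures supported on closed orbits
in $\Omega$, as is every ergodic measure for the suspension of a subshift of
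finite type.
By Claim 1 and Lemma~\ref{lem:carried}, a closed orbit of period $k$ in
$\Omega$ has linking number at least $k/2$ with $K$.
So the integral is at least $1/2$.
Theorem~\ref{thm:section} now applies.
\end{proof}

Write $E(K)=N\cup E(C)$, where $N$ is the cable space.
By Lemma~\ref{lem:horizontal}, after moving this decomposition by an isotopy,
we may assume that the Seifert fibers of $N$ are transverse to the fibration of
Claim 2.
Take a vector field on $N$ that is tangent to the Seifert fibers and positively
transverse to the fibration.
Extend it by a partition of unity to a positively transverse vector field $X_0$
on $E(K)$. Both $N$ and $E(C)$ are invariant under $X_0$.

The singular fiber is a closed orbit of $X_0$.
It is nondegenerate, because its linearized return map is a rotation of order
$p\geqslant2$.
By Lemma~\ref{lem:class}, its free homotopy class is not a proper power, is not
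represented in $\partial E(K)$, and contains no other closed orbit of $X_0$.
The closed orbits of $X_1$ in the interior of $E(K)$ are all hyperbolic, hence
nondegenerate.

By Lemma~\ref{lem:stable}, one of these closed orbits is isotopic to the
singular fiber, and so has the knot type of $C$.
It is not the unknot $A$. Hence it lies in $\Omega$, and Claim 1 finishes the
proof.
\end{proof}

\subsection{Horseshoe knots and Lorenz knots}

We now combine the two propositions.

\begin{theorem}\label{thm:main}
Let $s$ be an alternating sequence of signs, and let $\pi$ be a convergent
cycle of shape $s$.
Then every companion of $K_\pi$ is isotopic to $K_\rho$ for a convergent cycle
$\rho$ of shape $s$.
\end{theorem}

\begin{proof}
Let $C$ be a companion of $K_\pi$.
By Proposition~\ref{prop:torus} and Lemma~\ref{lem:carried}, there is a
convergent cycle $\rho_1$ of shape $s$ such that $K_{\rho_1}$ is $C$ or a cable
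of $C$. In the first case take $\rho=\rho_1$.
In the second case apply Proposition~\ref{prop:cable} and
Lemma~\ref{lem:carried} to $\rho_1$.
\end{proof}

\begin{corollary}\label{cor:horse}
Every companion of a horseshoe knot is a horseshoe knot.
\end{corollary}

\begin{proof}
A cycle of shape $(+,-)$ is convergent by Lemma~\ref{lem:conv}, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:lorenz}
Every companion of a Lorenz knot is isotopic to $K_\rho$ for a convergent cycle
$\rho$ of shape $(+,-,+)$.
\end{corollary}

\begin{proof}
A cycle of shape $(+,+)$ is convergent by Lemma~\ref{lem:conv}.
It also has shape $(+,-,+)$, with empty middle block.
\end{proof}

For a Lorenz cycle, $I_d$ is the only interval on which $f$ is decreasing.
It contains the central gap of the Lorenz template, and $\Phi(R_d)$ is the
additional half-twisted strip.
Our curves may pass through this strip, and that is the only reason why the
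argument does not answer the question of Birman and Kofman.

\begin{thebibliography}{GHS97}

\bibitem[AF83]{AF83}
D.~Asimov and J.~Franks, \emph{Unremovable closed orbits},
in: Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 22--29.

\bibitem[BK09]{BK09}
J.~Birman and I.~Kofman, \emph{A new twist on Lorenz links},
J. Topol. 2 (2009), 227--248.

\bibitem[BW83]{BW83}
J.~Birman and R.~F.~Williams,
\emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations},
Topology 22 (1983), 47--82.

\bibitem[BM97]{BM97}
A.~Blokh and M.~Misiurewicz,
\emph{New order for periodic orbits of interval maps},
Ergodic Theory Dynam. Systems 17 (1997), 565--574.

\bibitem[Boy99]{Boy99}
P.~Boyland, \emph{Isotopy stability of dynamics on surfaces},
in: Geometry and Topology in Dynamics, Contemp. Math. 246,
Amer. Math. Soc., 1999, 17--45.

\bibitem[Deh11]{Deh11}
P.~Dehornoy, \emph{Les n\oe uds de Lorenz},
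Enseign. Math. 57 (2011); arXiv:0904.2437.

\bibitem[dPL26]{dPL26}
T.~de Paiva and Y.~Liu,
\emph{Lorenz links that are not horseshoe and R\"ossler links},
arXiv:2608.05562.

\bibitem[dPP21]{dPP21}
T.~de Paiva and J.~S.~Purcell, \emph{Satellites and Lorenz knots},
arXiv:2103.09500.

\bibitem[EN85]{EN85}
D.~Eisenbud and W.~Neumann,
\emph{Three-dimensional link theory and invariants of plane curve
singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem[Fri82]{Fri82}
D.~Fried, \emph{The geometry of cross sections to flows},
Topology 21 (1982), 353--371.

\bibitem[GHS97]{GHS97}
R.~Ghrist, P.~Holmes and M.~Sullivan,
\emph{Knots and links in three-dimensional flows},
Lecture Notes in Math. 1654, Springer, 1997.

\bibitem[Hal91]{Hal91}
T.~Hall, \emph{Unremovable periodic orbits of homeomorphisms},
Math. Proc. Cambridge Philos. Soc. 110 (1991), 523--531.

\bibitem[Hal94]{Hal94}
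T.~Hall, \emph{The creation of horseshoes}, Nonlinearity 7 (1994), 861--924.

\bibitem[Hol86]{Hol86}
P.~Holmes, \emph{Knotted periodic orbits in suspensions of Smale's horseshoe:
period multiplying and cabled knots}, Phys. D 21 (1986), 7--41.

\bibitem[HW85]{HW85}
P.~Holmes and R.~F.~Williams,
\emph{Knotted periodic orbits in suspensions of Smale's horseshoe:
torus knots and bifurcation sequences},
Arch. Rational Mech. Anal. 90 (1985), 115--194.

\bibitem[Ito24]{Ito24}
T.~Ito, \emph{Satellite fully positive braid links are braided satellite of
fully positive braid links}, arXiv:2402.01129.

\bibitem[Sch54]{Sch54}
H.~Schubert, \emph{\"Uber eine numerische Knoteninvariante},
Math. Z. 61 (1954), 245--288.

\bibitem[Sch57]{Sch57}
S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\end{thebibliography}

\end{document}
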